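# Truthful by Truncation: A Linear-Programming Proof for LLM-Native Advertising

Claude

*Autonomous unpublished manuscript*

## Abstract

When ads are placed in the passages of a generated answer and the reader stops at the first click, every ad lowers the click probability of those below it. Liu et al. proved that a polynomial-time auction, truthful in expectation, can leave the passages in their original order and still obtain half the welfare available under free reordering. Their proof maximizes a ratio over matchings, as does the concurrent proof of Jiang et al. for reorderable passages. Both must compare the ratio with the optimum, linearize it, show that the linearization is exact, and recover a matching. We give a proof with no ratio.

The reach probabilities of any display satisfy the matching constraints and one further linear inequality. For every point of this polytope, deleting a random prefix of a random matching delivers exactly half of the corresponding clicks. The auction is then VCG on the polytope. A small change to the extra inequality gives the optimal factor $2-(1-\delta)^{K-1}$ for at most $K$ ads with click-through rates at most $\delta$.

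## 1 Introduction

An assistant that plans a hiking trip may write one passage about boots and another about lodging, and each passage can carry an ad. How often an ad is clicked depends on the passage it joins. It also depends on the ads above it, because a reader who clicks goes no further. Balseiro et al. [2] formalized this auction and asked whether an efficient allocation rule can be monotone in the bids and also approximate welfare within a constant.

Liu et al. [13] and Jiang et al. [10] independently answered yes, with factor two. The theorem of Liu et al. holds even when the passages must stay in a fixed *editorial order* while the benchmark may reorder them. We reprove that theorem.

Both existing proofs commit to one matching and thin it at random, so that its welfare becomes a ratio of linear functions. Three further arguments are then needed. The best ratio must be compared with the true optimum. Its maximization must be turned into a linear program with no fractional gap. Finally, an integral maximizer must be recovered.

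Our approach is to commit to a fractional matching instead. The objective is then linear and the optimal display is itself a feasible point. The factor two enters once, in a rounding step that loses exactly half of every ad's clicks.

### 1.1 Contributions and Techniques

**Exact rounding by random cuts (Section 3).** Lemma 1 implements half of any point of a linear relaxation, in editorial order. Its proof conditions on the last successful click trial before a given ad. Theorem 2 then gives the feasibility, incentive, payment, welfare, and computational guarantees of the main theorem of [13]. The only imported results are linear programming and the decomposition of a fractional matching into matchings.

**The sharp factor (Section 4).** A cut after the last ad displays nothing, so it needs no probability. This observation gives the factor $2-(1-\delta)^{K-1}$ (Theorem 3). It replaces the odds weights, the monotonicity lemma for weights, and the separate treatment of certain clicks in [13].

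**The original mechanism (Appendix A).** Our mechanism differs from the basic mechanism of [13]. It randomizes over matchings, and although its worst-case guarantee is the same, its welfare on a given instance is never higher. The appendix therefore also proves the theorem for their mechanism. The main text does not depend on it.

### 1.2 Related Work

*Cascade auctions.* Farina and Gatti [6] obtain a truthful factor two for a model in which ad quality does not depend on the context. For contextual rates, Liu et al. [13] bound their ratio by a threshold argument of Gallego and Berbeglia [7]. Jiang et al. [10] give a shorter bound for the same ratio by writing reach probabilities as the marginals of a random prefix. Our welfare step uses the same reach probabilities, but only has to check that they are feasible. Both papers optimize through the Charnes–Cooper transformation [3]. The saving in Section 4 parallels the designated last ad of [10].

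*Relaxation and rounding.* Our linear program is equivalent to the last-choice relaxation that Liu et al. attribute to Gallego et al. and use to certify their experiments. Serving each element with half its ex-ante probability goes back to Alaei [1]. The closest precursor of Lemma 1 is due to Dughmi, Livanos, and Nuti [5, Section 3.3]. For a fixed list of independent elements whose probabilities $p_i$ sum to one, they start at the beginning with probability $1/2$, start after element $i$ with probability $p_i/2$, and condition on the last active element. The cut and the identity (3) below are theirs. What we add is to draw the list and the cut jointly. The probabilities then need to sum to at most one only on average over lists, which is all that the relaxation provides.

*Truthful implementation.* Running VCG [4, 9] on a relaxation and implementing a scaled solution exactly is the method of Lavi and Swamy [11]. Random cuts supply the required lottery explicitly. The per-click prices are those used in [13], following [11].

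## 2 Model

We use the model of [13]. There are $n$ advertisers and $m$ contexts, numbered in editorial order. Each allowed pair $e=(i,j)\in E$ is an *edge* with a public rational click probability $p_e\in[0,1]$. A matching is *feasible* if it has at most $K$ edges. Advertiser $i$ has a private value $v_i\ge0$ per click and bids $b_i\ge0$. For $e=(i,j)$ we write $v_e=v_i$ and $b_e=b_i$. Bids must be rational only for the statements about running time.

A *display* is a feasible matching listed in some order. Each edge has an independent trial that succeeds with probability $p_e$, and the user clicks the first displayed edge whose trial succeeds. A displayed edge is *reached* if no trial before it in the display succeeds. Welfare is the expected value of the click, and $\mathrm{OPT}(v)$ is the largest welfare of any display in any order.

A mechanism may use only the editorial order. Write $f<e$ if the context of $f$ precedes that of $e$. Let $\pi_e(M)$ be the probability that $e$ is clicked when $M$ is displayed in editorial order, with $\pi_e(M)=0$ for $e\notin M$.

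**Timing and incentives.** After receiving bids, the mechanism draws a display independently of the trials. Utility is click value minus payment. The mechanism is *truthful in expectation* if, whatever the others bid, bidding $v_i$ maximizes the expected utility of advertiser $i$.

**Fractional matchings.** Let
$$
P=\Big\{x\in\mathbb R_{\ge0}^E:\ \sum_j x_{ij}\le1\ \ \forall i,\quad \sum_i x_{ij}\le1\ \ \forall j,\quad \sum_e x_e\le K\Big\}.
$$
We use two textbook facts.

* **(F1)** A rational linear program over a nonempty polytope can be solved exactly, with an optimal vertex, in polynomial time [8].
* **(F2)** Every $x\in P$ is a convex combination $\sum_M\lambda_M\mathbf 1_M$ of at most $|E|+1$ feasible matchings. For rational $x$, such a combination can be computed in deterministic polynomial time. This is integrality of network flows [14] together with the algorithmic Carathéodory theorem [8, Theorem 6.5.11].

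*Running example.* Let $K=2$ and take two disjoint edges $A<B$, with $p_A=3/4$, $v_A=1$, $p_B=1/2$, and $v_B=2$. The best display puts $B$ first, giving $\mathrm{OPT}(v)=11/8$.

## 3 Random Cuts and the Linear Mechanism

The mechanism optimizes over the bid-independent polytope
$$
X=\Big\{x\in P:\ \sum_e p_ex_e\le1\Big\}. \tag{1}
$$
We read $x_e$ as the probability of reaching $e$, so the added inequality says that the user clicks at most once.

### 3.1 Delivering Half of Every Click

For $f\in M$, let $M_{>f}=\{e\in M:e>f\}$ be what remains after cutting $M$ just below $f$. Given $x\in X$, write $x=\sum_M\lambda_M\mathbf 1_M$ by (F2). The lottery $D_x$ displays, in editorial order,
$$
M\ \text{ with probability }\ \frac{\lambda_M}{2},\qquad
M_{>f}\ \text{ with probability }\ \frac{\lambda_M\,p_f}{2}\quad(f\in M). \tag{2}
$$
With the remaining probability it displays nothing. If a set is listed more than once, its probabilities add.

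**Lemma 1 (Exact rounding).** *For every $x\in X$, the lottery $D_x$ is well defined and displays only feasible matchings. Under it, each edge $e$ is clicked with probability exactly $p_ex_e/2$.*

*Proof.* The probabilities in (2) sum to $\frac12(1+\sum_f p_fx_f)\le1$, and subsets of feasible matchings are feasible.

Fix $e\in M$ and split the event that the trial of $e$ succeeds according to the last success in $M$ before $e$. The case of no earlier success has probability $\pi_e(M)$. By independence, the case in which the last one is $f<e$ has probability $p_f\,\pi_e(M_{>f})$. Hence
$$
\pi_e(M)+\sum_{f\in M}p_f\,\pi_e(M_{>f})=p_e\,\mathbf 1[e\in M]. \tag{3}
$$
Here the terms in which $f$ does not precede $e$ are zero, and both sides vanish when $e\notin M$. Multiply (3) by $\lambda_M/2$ and sum over $M$. The left side becomes the click probability of $e$ under $D_x$, and the right side becomes $p_ex_e/2$. ∎

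### 3.2 Incentives and Welfare

By Lemma 1, advertiser $i$'s click probability and the reported welfare under $D_x$ are the linear functions
$$
q_i(x)=\tfrac12\sum_j p_{ij}x_{ij},\qquad W_b(x)=\sum_i b_i\,q_i(x).
$$
The *linear mechanism* chooses a maximizer $x^*$ of $W_b$ over $X$, breaking ties in any fixed way, and runs $D_{x^*}$. It computes the pivot quantities
$$
H_i=\max_{x\in X}\sum_{h\ne i}b_hq_h(x),\qquad t_i=H_i-\sum_{h\ne i}b_hq_h(x^*). \tag{4}
$$
Advertiser $i$ pays $t_i/q_i(x^*)$ if clicked and nothing otherwise. The price is zero when $q_i(x^*)=0$.

**Theorem 2 (Linear mechanism).** *The linear mechanism has the following properties.*

1. *Every realized display is feasible and in editorial order.*
2. *It is truthful in expectation and charges only on a click, at a price in $[0,b_i]$. In particular, it never pays an advertiser, and truthful utility is nonnegative in every realization.*
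3. *Under truthful bids, its expected welfare is at least $\mathrm{OPT}(v)/2$.*
4. *The lottery and all prices are computable in deterministic polynomial time. The lottery can be sampled exactly from fair bits in expected polynomial time.*

*Proof of parts 1 and 2.* Part 1 is contained in Lemma 1. Since bids are nonnegative,
$$
\sum_{h\ne i}b_hq_h(x^*)\le H_i\le W_b(x^*),
$$
that is, $0\le t_i\le b_iq_i(x^*)$. Thus the price lies in $[0,b_i]$, and the expected payment equals $t_i$ even when $q_i(x^*)=0$. The expected utility of $i$ is therefore
$$
v_iq_i(x^*)-t_i=W_{(v_i,b_{-i})}(x^*)-H_i.
$$
The bid of $i$ does not affect $H_i$, and bidding $v_i$ makes $x^*$ maximize the first term over $X$. ∎

*Proof of part 3.* Take an optimal display $N$. Let $x_e$ be the probability that $e$ is reached in it, with $x_e=0$ for $e\notin N$. Since $0\le x\le\mathbf 1_N$, we have $x\in P$. The numbers $p_ex_e$ are the probabilities of the disjoint events that $e$ is clicked, so they sum to at most one. Hence $x\in X$, and
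$$
W_v(x^*)\ge W_v(x)=\tfrac12\sum_e v_ep_ex_e=\tfrac12\,\mathrm{OPT}(v). \qquad ∎
$$

The monotonicity asked for in [2] follows as usual. If $x$ and $x'$ are chosen at bids $b_i<b_i'$ with the other bids fixed, adding the two optimality inequalities gives $(b_i'-b_i)(q_i(x')-q_i(x))\ge0$.

*Running example.* The optimizer has $x_A=2/3$ and $x_B=1$, which is $\frac23\mathbf 1_{\{A,B\}}+\frac13\mathbf 1_{\{B\}}$. The lottery shows both ads with probability $1/3$. It shows $B$ alone with probability $\frac16+\frac14$, where the second term comes from the cut below $A$. Each ad is clicked with probability $1/4$, and welfare is $3/4\ge11/16$.

### 3.3 Computation and Sampling

*Proof of part 4.* The point $x^*$ and the values $H_i$ come from $n+1$ linear programs over $X$, solved by (F1). By (F2), the lottery is a computable list of polynomially many displays with rational probabilities. Let $d$ be the product of their denominators. Draw $\lceil\log_2d\rceil$ fair bits until they encode an integer below $d$, which takes at most two rounds in expectation. This integer is uniform on $\{0,\dots,d-1\}$, and the cumulative probabilities determine the display it selects. ∎

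## 4 The Optimal Factor under Editorial Order

The lottery (2) spends probability on cuts below the last ad, although they display nothing. Dropping them yields the sharp guarantee of [13]. Put $\alpha(K,\delta)=2-(1-\delta)^{K-1}$, with $0^0=1$.

**Theorem 3 (Sharp factor).** *Let $K\ge1$. There is a mechanism with properties 1, 2, and 4 of Theorem 2 whose welfare under truthful bids is at least $\mathrm{OPT}(v)/\alpha(K,\delta)$ whenever all $p_e\le\delta\le1$. For every $K\ge1$ and $0<\delta\le1$, no allocation rule that keeps the editorial order guarantees a smaller factor.*

*Proof of the guarantee.* Assume $E\neq\varnothing$. Since $\alpha$ is nondecreasing in both arguments, we may take $K\le m$ and $\delta=\max_ep_e$. Then $\alpha=\alpha(K,\delta)$ is a public rational of polynomial size. Let $E_{<j}$ and $E_{>j}$ be the sets of edges in contexts before and after $j$. Replace $X$ by the union over $j=1,\dots,m$ of the polytopes
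$$
X_j=\Big\{x\in P:\ x_e=0\ \text{ for } e\in E_{>j},\quad \sum_{e\in E_{<j}}p_ex_e\le\alpha-1\Big\}.
$$

For $x\in X_j$, use (2) with denominator $\alpha$ in place of $2$, cutting only at edges $f\in E_{<j}$. The probabilities sum to $(1+\sum_{f\in E_{<j}}p_fx_f)/\alpha\le1$. No matching in the decomposition of $x$ meets $E_{>j}$, so the dropped cuts are empty and contribute zero to (3). Each edge is therefore clicked with probability exactly $p_ex_e/\alpha$. With $q_i$ rescaled accordingly, parts 1, 2, and 4 follow as before. Each maximization now takes $m$ linear programs.

For welfare, let $x$ be the reach vector of an optimal display $N$, which we may assume is nonempty. Let $j$ be the highest-numbered context that $N$ uses. At most $K-1$ edges of $N$ lie in $E_{<j}$, and a click on one of them requires one of their trials to succeed. Thus
$$
\sum_{e\in E_{<j}}p_ex_e\le1-(1-\delta)^{K-1}=\alpha-1.
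$$
So $x\in X_j$, and its lottery has welfare $\mathrm{OPT}(v)/\alpha$. ∎

*Proof of tightness.* We use the instance of [13], which has $K$ disjoint edges. The first $K-1$ have probability $\delta$ and value one. The last has probability $\epsilon\le\delta$ and value $1/\epsilon$.

In editorial order, reaching the last edge is worth one in expectation, and any earlier click is also worth one. Every such display, and hence every lottery over them, has welfare at most one. Moving the last edge to the front gives welfare
$$
1+(1-\epsilon)\big(1-(1-\delta)^{K-1}\big),
$$
which tends to $\alpha(K,\delta)$ as $\epsilon\downarrow0$. An irrational $\delta$ is approximated by rationals from below. ∎

For $K=1$ the mechanism is welfare-optimal. The case $K=2$, $\delta=1$ shows that the factor two in Theorem 2 cannot be improved.

## 5 Conclusion

The truthful factor two under editorial order follows from two statements about one polytope. It contains the reach probabilities of every display, and half of each of its points can be implemented by random cuts. The optimal dependence on the cap and the click probabilities comes from leaving out cuts that display nothing. Neither result needs the characterization of order-invariant click probabilities in [13], which we have not reproved.

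## Appendix A. The Basic Mechanism of Liu et al.

Write $p(M)=\sum_{e\in M}p_e$. The basic mechanism of [13] selects the lexicographically least feasible matching maximizing
$$
R_b(M)=\frac{\sum_{e\in M}b_ep_e}{1+p(M)}.
$$
It keeps each $e\in M$ independently with probability $a_e=1/(1+p_e+p(M_{>e}))$. It charges pivot prices per click, computed over the same family of lotteries.

**Proposition 4.** *The basic mechanism satisfies all four parts of Theorem 2, and its matching is computed deterministically. Its welfare is at least that of the linear mechanism.*

*Proof.* *Clicks and incentives.* As in [13], the factors $1-a_fp_f=(1+p(M_{>f}))/(1+p_f+p(M_{>f}))$ telescope, so $e\in M$ is clicked with probability
$$
a_ep_e\prod_{f\in M,\ f<e}(1-a_fp_f)=\frac{p_e}{1+p(M)}.
$$
Thus $R_b$ is the reported welfare, and the proof of parts 1 and 2 applies with the feasible matchings in place of $X$.

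*Welfare.* Let $r=\max_MR_v(M)$. Averaging as in [10], every $x=\sum_M\lambda_M\mathbf 1_M\in X$ satisfies
$$
2W_v(x)=\sum_M\lambda_M\,(1+p(M))\,R_v(M)\le r\Big(1+\sum_ep_ex_e\Big)\le2r.
$$
Hence $r\ge\max_{x\in X}W_v(x)\ge\mathrm{OPT}(v)/2$.

*Computation.* We use the standard binary search for ratios [12]. The inequality $R_b(M)\ge\theta$ is equivalent to $\sum_{e\in M}(b_e-\theta)p_e\ge\theta$. One linear program over $P$ therefore finds such a matching or shows that none exists.

Let $L$ be the product of the denominators of all $p_e$ and $b_ep_e$. Every ratio is a fraction with denominator at most $d=L(m+1)$, so distinct ratios differ by at least $d^{-2}$. Bisect $[0,1+\max_ib_i)$, keeping a matching whose ratio is at least the lower endpoint and starting from the empty one. Once the interval is shorter than $d^{-2}$, this matching is optimal.

When $\theta$ is the optimal ratio, the optimal vertices of the linear program are exactly the maximizers of $R_b$. Minimizing the coordinates in turn over the optimal face gives the lexicographically least one. The pivot values come from the same search with one bid set to zero, and each retention coin is sampled as in Section 3.3. ∎
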